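\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\lc}{\lambda_c}
\newcommand{\ls}{\lambda^{\sharp}}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Sharp thresholds for sampling two spin models\\ via the local connective constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Efthymiou (2024) proved that Glauber dynamics for the Hard-core model mixes in $O(n\log n)$ steps on bounded degree graphs of local connective constant $d$, when the fugacity is below the tree threshold $\lc(d)$. We strengthen this theorem in three ways.
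\begin{enumerate}[(a)]
\item We extend it to every antiferromagnetic two spin model. If the larger edge weight is at least one, the connective constant replaces the degree in the tree threshold. Otherwise the external field plays no role, and we locate the computational threshold for every real $d$.
\item In the first case, which includes the Hard-core model, we replace the connective constant by a smaller quantity, to which a vertex of degree $D$ contributes $O(\log^3D)$ instead of $D$. The threshold stays the same.
\item For the Hard-core model and every real $d>1$, optimum mixing persists up to the fugacity at which approximate counting becomes NP-hard. For non-integer $d$ this fugacity is strictly larger than $\lc(d)$. We do not have a formula for it.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

A two spin model on a finite graph $G=(V,E)$ with $n$ vertices has edge weights $\beta\ge0$, $\gamma>0$ and an external field $\lambda>0$. Its Gibbs distribution gives $\sigma\in\{0,1\}^V$ the probability
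\[
\mu(\sigma)=\frac1{Z}\,\lambda^{\#\{v:\ \sigma_v=1\}}\,\beta^{\#\{uv\in E:\ \sigma_u=\sigma_v=1\}}\,\gamma^{\#\{uv\in E:\ \sigma_u=\sigma_v=0\}},
\]
where $Z$ is the partition function. Throughout, the model is \emph{antiferromagnetic}, that is, $\beta\gamma<1$. Exchanging the spins if necessary, we assume $\beta\le\gamma$. The Hard-core model is $(\beta,\gamma)=(0,1)$, and the Ising model is $\beta=\gamma$. Put
\[
y(R)=\log\frac{R+\gamma}{\beta R+1},\qquad
h(R)=Ry'(R)=\frac{(1-\beta\gamma)R}{(\beta R+1)(R+\gamma)},\qquad
\theta=\sup_{R>0}h(R)=\frac{1-\sqrt{\beta\gamma}}{1+\sqrt{\beta\gamma}}.
\]
On the $z$-ary tree, ratios of marginals obey the recursion $R\mapsto\lambda e^{-zy(R)}$, whose derivative at its fixed point $R$ is $-zh(R)$. For real $z>1$, let $x(z)$ be the smallest positive solution of $zh(x)=1$, and set
\[
\lc(z)=x(z)\,e^{z\,y(x(z))},
\]
with $\lc(z)=\infty$ if there is no solution. For the Hard-core model, $\lc(z)=z^z/(z-1)^{z+1}$.

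In terms of the maximum degree $\Delta$, these models are well understood. Tree uniqueness yields approximation schemes for $Z$, by Weitz \cite{Weitz}, Sinclair, Srivastava and Thurley \cite{SST}, and Li, Lu and Yin \cite{LLY}. Non-uniqueness yields NP-hardness, by Sly and Sun \cite{SS} and Galanis, \v Stefankovi\v c and Vigoda \cite{GSV}. Using the Spectral Independence method of Anari, Liu and Oveis Gharan \cite{ALO}, Chen, Liu and Vigoda \cite{CLVa,CLVb} showed that uniqueness also gives \emph{optimum mixing} of Glauber dynamics, meaning mixing time $O(n\log n)$.

A finer parameter is the growth rate of $\pi(v,\ell)$, the number of self-avoiding walks of length $\ell$ from $v$. Sinclair, Srivastava, \v Stefankovi\v c and Yin \cite{SSSY}, improving on \cite{SSY}, gave an approximation scheme for the Hard-core model when this rate is $d$ and $\lambda<\lc(d)$. Chen, Shao and Shi \cite{CSS} proved zero-freeness in the same range. Efthymiou \cite{Eft} introduced the \emph{radius-$k$ connective constant} $d_k=\max_v\pi(v,k)^{1/k}$. His main theorem gives optimum mixing for the Hard-core model on bounded degree graphs when $\lambda\le(1-\varepsilon)\lc(d_k)$. For the Ising model he obtains optimum mixing when $d_k\theta<1$, a condition that makes no use of the field. To our knowledge, the bound $\lc(d)$ has not been established for any two spin model other than the Hard-core model.

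Our first theorem does this for all models with $\gamma\ge1$, under a weaker hypothesis on the graph. Given $A\ge1$, let
\begin{equation}\label{eq:omega}
\omega_i=\min\{1,\ A\log^2(8i)/i\},\qquad i=1,2,\dots
\end{equation}
A \emph{ranking} puts in order, for each self-avoiding walk, its self-avoiding extensions by one step. A step to the $i$-th extension has weight $\omega_i$, and the weight of a walk is the product of the weights of its steps. Let $\hat\pi(v,k)$ be the maximum, over all rankings, of the total weight of the self-avoiding walks of length $k$ from $v$. The \emph{damped connective constant} is
\[
\hat d_{k,A}=\max_v\hat\pi(v,k)^{1/k}\ \le\ d_k .
\]
We call $(\beta,\gamma,\lambda)$ \emph{$d$-unique} if $\lambda<\lc(z)$ for $z=d$ and for all integers $z\in(1,d)$. When $\gamma=1$, the function $\lc$ is non-increasing, so this just says $\lambda<\lc(d)$.

\begin{theorem}\label{thm:main}
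Let $\gamma\ge1$ and $d>1$, and let $(\beta,\gamma,\lambda)$ be $d$-unique. There is $A=A(\beta,\gamma,\lambda,d)$ with the following property. For all $\Delta,k\ge1$ there is a constant $C$ such that, on every graph of maximum degree at most $\Delta$ with $\hat d_{k,A}\le d$, Glauber dynamics has mixing time at most $Cn\log n$. In particular, this holds if $d_k\le d$.
\end{theorem}

Since $A$ does not depend on $\Delta$ or $k$, the theorem goes beyond \cite[Theorem 1.1]{Eft} already for the Hard-core model. The steps out of a vertex of degree $D$ have total weight $O(\log^3D)$. For example, fix any fugacity, take $D$-regular graphs of growing girth, and replace each edge by a path of length $L$. Theorem \ref{thm:main} applies once $L$ is a large multiple of $\log\log D$. The connective constant of these graphs is $(D-1)^{1/L}$, which can then be arbitrarily large.

\subsubsection*{Matrix norms}
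Let $\mathbf A_G$ be the adjacency matrix. The $k$-non-backtracking matrix $\mathbf H_{G,k}$ of \cite{Eft} is indexed by the self-avoiding walks of length $k$. Its $(P,Q)$ entry is $1$ if $P$ and $Q$ are the first and last $k$ steps of a self-avoiding walk of length $k+1$, and is $0$ otherwise. The Hard-core bounds of \cite{Eft} in terms of these matrices extend as well.

\begin{theorem}\label{thm:norm}
Let $\gamma\ge1$ and $d>1$, and let $(\beta,\gamma,\lambda)$ be $d$-unique. For all $\Delta,k,N\ge1$, Glauber dynamics has optimum mixing on the graphs of maximum degree at most $\Delta$ that satisfy $\|\mathbf H_{G,k}^N\|_2^{1/N}\le d$ or $\|\mathbf A_G\|_2\le d$.
\end{theorem}

\subsubsection*{Hardness}
A family of graphs is \emph{$d$-bounded} if, for some $\Delta$ and $k$, all its members have maximum degree at most $\Delta$ and $d_k\le d$. The model is \emph{hard at $d$} if, for some $d$-bounded family and some $c>0$, it is NP-hard to approximate $Z$ within a factor $e^{cn}$ on that family.

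\begin{theorem}\label{thm:hard}
Let $\gamma\ge1$ and let $z$ be an integer with $1/\theta<z\le d$. There is $\lambda^+>\lc(z)$ such that the model is hard at $d$ for all $\lambda\in(\lc(z),\lambda^+)$. If $\gamma=1$, one can take $\lambda^+=\infty$.
\end{theorem}

So for integer $d$, hardness begins where the range of Theorem \ref{thm:main} ends, except possibly in the degenerate case where that endpoint is $\lc(1/\theta)$.

\subsection{The exact threshold for the Hard-core model}
The bound $\lc(d)$ is described as optimal in \cite{SSSY,Eft}, but the hardness results invoked there concern integer $d$. For other $d$ they leave open the interval from $\lc(d)$ to $\lc(\lfloor d\rfloor)$, and they say nothing when $d<2$. We show that mixing and hardness meet at a single point for every $d$.

\begin{theorem}\label{thm:exact}
Let $\gamma=1$, as in the Hard-core model. For every real $d>1$ there is $\ls(d)\in(0,\infty]$ such that the following hold.
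\begin{enumerate}[(a)]
\item If $\lambda<\ls(d)$, Glauber dynamics has optimum mixing on every $d$-bounded family.
\item If $\lambda>\ls(d)$, the model is hard at $d$.
\item $\ls(d)\ge\lc(d)$, and the inequality is strict for every non-integer $d>1/\theta$.
\end{enumerate}
\end{theorem}

For the Hard-core model $\theta=1$. Hence the range in \cite[Theorem 1.1]{Eft} can be enlarged for every non-integer $d$, and the range in (a) cannot be extended past $\ls(d)$ unless $\mathrm{NP}=\mathrm{RP}$. We define $\ls(d)$ through covariance matrices and do not obtain a formula for it at non-integer $d$. The analogue of Theorem \ref{thm:exact} for $\gamma>1$ also remains open.

\subsection{Further results for $\gamma<1$}
The remaining models include the antiferromagnetic Ising model. For them, Theorem \ref{thm:main} fails unless $\mathrm{NP}=\mathrm{RP}$, and the threshold does not involve $\lambda$.

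\begin{theorem}\label{thm:ising}
Let $\gamma<1$, $\lambda>0$ and $d>1$. If $d\theta\le1$, Glauber dynamics has optimum mixing on every $d$-bounded family. If $d\theta>1$, the model is hard at $d$.
\end{theorem}

The mixing half is essentially in \cite{Eft}. The new part is hardness for every field and every real $d>1/\theta$.

\subsubsection*{Notation}
Logarithms are natural. We write $\|\cdot\|_q$ for the $\ell_q$ norm and the induced matrix norm. In the proofs, each vertex $v$ may have its own field $\lambda_v$. Constants may depend on $\beta,\gamma,\lambda$ and $d$.

\section{Approach}

\subsubsection*{A budget for the children}
On a tree, the ratio of marginals at $u$ satisfies $\log(\lambda_u/R_u)=\sum_cy(R_c)$, where $c$ runs over the children of $u$. If $\gamma\ge1$, all terms are non-negative. The children therefore share a budget of at most $b(R_u)=\log(\lambda/R_u)$, and we use $b$ itself as the potential. This reduces contraction to an inequality in one variable. The $i$-th largest child receives at most a $1/i$ share of the budget, which is what allows the damping.

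Several ingredients come from earlier work. H\"older's inequality with an exponent adapted to the critical point is the idea of \cite{SSSY}, and for the Hard-core model our exponent is theirs. The factor $\log(\lambda/R)$ appears in the potential of Guo and Lu \cite{GL} for ferromagnetic models. Bounding subtree influences by a function of the ratio is in the spirit of the control functions of \cite{CJMYZ}. The use of the $\ell_{2s}$ norm is from \cite{Eft}. That large degrees can be harmless was seen, for bipartite graphs, in \cite{LL,CLY}.

\subsubsection*{From large covariance to hardness}
Above $\ls(d)$, some $d$-bounded family contains graphs $H$ whose covariance matrix has arbitrarily large norm $\chi$. We join many copies of $H$ along random matchings, using long paths that simulate couplings of strength $J\approx1/\chi$. Since $J\chi$ is large enough, the Bethe free energy is not concave. Since $J^2\chi$ is small, a second moment argument shows that it is the true free energy. This forces macroscopic fluctuations, which we use to encode MAX-CUT. The general plan of moment computations followed by such a reduction goes back to \cite{MWW,Sly}. Combining a weak second moment bound with concentration is due to Frieze \cite{Frieze}.

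\section{Spectral bounds from likelihood ratios}\label{sec:spectral}

In this section $\gamma\ge1$. Then $y$ is non-negative, increasing and strictly concave, with $y'\le1$. It follows that $y(R)/R$ is strictly decreasing and
\begin{equation}\label{eq:hy}
h(R)\le\min\{y(R),R,1\}.
\end{equation}
Put $R_*=\sqrt{\gamma/\beta}\in(0,\infty]$ and
\[
p(R)=\frac{Rh'(R)}{h(R)}=1-\frac R{R+\gamma}-\frac{\beta R}{\beta R+1},\qquad
a(R)=\frac{p(R)y(R)}{2h(R)}=\frac{\gamma-\beta R^2}{2(1-\beta\gamma)}\cdot\frac{y(R)}R .
\]
The function $p$ is decreasing, and it is positive exactly on $(0,R_*)$. On this interval $a$ decreases strictly to $0$, starting from $1/2$ if $\gamma=1$ and from $\infty$ if $\gamma>1$. The map $z\mapsto x(z)$ is a decreasing bijection from $(1/\theta,\infty)$ to $(0,R_*)$.

Define $z_0$ by $a(x(z_0))=1$, with $z_0=\infty$ if $\gamma=1$. The derivative of $\log\lc=\log x+y(x)/h(x)$ with respect to $\log x$ is $2(1-a(x))$. Hence
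\begin{equation}\label{eq:shape}
\lc\text{ decreases on }(1/\theta,z_0)\text{ and increases on }[z_0,\infty).
\end{equation}

\begin{definition}\label{def:pot}
Let $r,d>1$, let $\omega$ be a non-increasing sequence in $(0,1]$, and write $b(R)=\log(\lambda/R)$. A function $\Psi:(0,\lambda]\to[0,\infty)$ is an \emph{$(r,d,\omega)$-potential} if it satisfies two conditions.
\begin{description}
\item[Contraction] Whenever $R$ and $R_1\ge\dots\ge R_j$ lie in $(0,\lambda]$ and $\sum_iy(R_i)\le b(R)$, we have
\begin{equation}\label{eq:contr}
\sum_i(d/\omega_i)^{r-1}h(R_i)^r\,\Psi(R_i)\le\Psi(R).
\end{equation}
\item[Boundedness] $\Psi\ge b/2$, and $\Psi$ is bounded on $[R_0,\lambda]$ for every $R_0>0$.
\end{description}
\end{definition}

Let $\cI$ denote the influence matrix, which is recalled in Section \ref{sec:prelim}. Let $\mathbf S_\ell(v,u)$ be the number of self-avoiding walks of length $\ell$ from $v$ to $u$.

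\begin{theorem}\label{thm:SI}
Suppose that an $(r,d,\omega)$-potential exists. Put $s=r/(r-1)$ and define $\hat\pi$ using $\omega$. For every $\Delta$ there is $C$ such that the following holds for all graphs of maximum degree at most $\Delta$, all fields in $(0,\lambda]$ and all pinnings. There are non-negative matrices $\mathbf W_\ell$ with $|\cI|\le\mathrm{Id}+\sum_{\ell\ge1}\mathbf W_\ell$ entrywise, and
\[
\|\mathbf W_\ell\|_\infty\le C\big(d^{-\ell}\max_v\hat\pi(v,\ell)\big)^{1/s},\qquad
\|\mathbf W_\ell\|_{2s}\le C\big(d^{-\ell}\|\mathbf S_\ell\|_2\big)^{1/s}.
\]
\end{theorem}

\begin{theorem}\label{thm:pot}
Let $1<d<z_0$.
\begin{enumerate}[(a)]
\item If $\lambda<\lc(d)$, then for some $r>1$, $d'>d$ and $A\ge1$ there is an $(r,d',\omega)$-potential with $\omega$ as in \eqref{eq:omega}.
\item Let $d>1/\theta$ and $\omega\equiv1$. For some $r>1$ there is an $(r,d,\omega)$-potential at $\lambda=\lc(d)$. If $d$ is not an integer, there is also one at some $\lambda>\lc(d)$.
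\end{enumerate}
\end{theorem}

\section{Structure of the paper}
Section \ref{sec:prelim} collects the results that we quote. Theorems \ref{thm:SI} and \ref{thm:pot} are proved in Sections \ref{sec:SI} and \ref{sec:pot}. The mixing bounds are deduced in Section \ref{sec:mix}, and the explicit hardness results in Section \ref{sec:hard}. Section \ref{sec:exact} proves Theorem \ref{thm:exact}.

\section{Preliminaries for the analysis}\label{sec:prelim}

\subsection{Glauber dynamics and Spectral Independence}
A step of Glauber dynamics picks a uniformly random vertex and resamples its spin from $\mu$, conditional on all other spins. The mixing time is the number of steps needed, from the worst feasible start, to come within total variation distance $1/4$ of $\mu$.

A \emph{pinning} is a feasible assignment $\tau$ of spins to some of the vertices. The influence matrix is indexed by the vertices whose spin is not determined by $\tau$, and
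\[
\cI(v,u)=\mu(\sigma_u=1\mid\tau,\sigma_v=1)-\mu(\sigma_u=1\mid\tau,\sigma_v=0)
=\frac{\Cov(\sigma_v,\sigma_u\mid\tau)}{\operatorname{Var}(\sigma_v\mid\tau)}.
\]

\begin{theorem}[\cite{CLVb}]\label{thm:CLV}
Fix $\beta,\gamma,\lambda,\Delta$. Glauber dynamics has optimum mixing on a family of graphs of maximum degree at most $\Delta$ in each of the following cases:
\begin{enumerate}[(a)]
\item the spectral radius of $\cI$ is bounded uniformly over the family and over all pinnings;
\item for each integer $1\le z<\Delta$, the fixed point $R$ of the $z$-ary recursion has $zh(R)<1$.
\end{enumerate}
\end{theorem}

The other hypotheses in \cite{CLVb}, total connectivity and bounded marginals, hold automatically in this setting.

\subsection{The tree of self-avoiding walks}
The next statement is the construction of Weitz \cite{Weitz} together with the formula for influences from \cite{ALO,CLVa}. For vertex-dependent fields see also \cite[Appendix B]{CFYZ}.

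\begin{proposition}\label{prop:saw}
Fix a graph with fields, a pinning, and a vertex $v$ indexing $\cI$. There is a rooted tree whose free nodes are self-avoiding walks from $v$, ordered by extension, and whose other nodes are pinned leaves, with the following property. Give each pinned leaf the ratio $0$ or $\infty$, according to its spin. Give each free node $u$ the ratio $R_u=\lambda_u\exp(-\sum_cy(R_c))$, where $c$ runs over its children and $\lambda_u$ is the field at the last vertex of the walk $u$. Let $w(u)$ be the product of $h(R_{u'})$ over the non-root nodes $u'$ on the path from the root to $u$, including $u$. Then $\cI(v,v')$ is the sum of $(-1)^{|u|}w(u)$ over the free nodes $u$ that end at $v'$, where $|u|$ denotes depth.
\end{proposition}

\subsection{Counting walks}
Let $K_d(G)=\max_v\sum_{\ell\ge0}\pi(v,\ell)d^{-\ell}$.

\begin{lemma}\label{lem:walks}
For a family of graphs and $d>1$, the following are equivalent:
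\begin{enumerate}[(i)]
\item the family is $d$-bounded;
\item there are $C$ and $d_0<d$ such that $\pi(v,\ell)\le Cd_0^\ell$ throughout the family;
\item $K_d$ is bounded on the family.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i), and cut a walk into blocks of $k$ steps. Each full block after the first has at most $d^k-1$ possibilities, since it cannot retrace the previous block. This gives (ii), which gives (iii).

Now suppose $K_d\le K$. Degrees are then at most $Kd$. Cutting a walk at each of its $\ell+1$ vertices gives $\sum_\ell(\ell+1)\pi(v,\ell)d^{-\ell}\le K^2$. So $d_k\le d$ for $k\ge K^2$.
\end{proof}

\subsection{Hardness on regular graphs}
On a regular graph, every antiferromagnetic two spin model is equivalent to a Hard-core model or an Ising model with a field. Thus the result of Sly and Sun, in its strong form, reads as follows.

\begin{theorem}[\cite{SS}]\label{thm:SS}
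Let $D\ge2$ be an integer. Consider an antiferromagnetic two spin model whose $D$-ary recursion has derivative less than $-1$ at its fixed point. For some $c>0$, it is NP-hard to approximate $Z$ within a factor $e^{cn}$ on $(D+1)$-regular graphs.
\end{theorem}

\section{Proof of Theorem \ref{thm:SI}}\label{sec:SI}

Fix $v$. In the tree of Proposition \ref{prop:saw}, keep only the free nodes with $w(u)>0$. They form a subtree containing the root $o$. Since $y\ge0$ on $[0,\infty]$ and all fields are at most $\lambda$, the remaining children $c$ of any remaining node $u$ satisfy $\sum_cy(R_c)\le b(R_u)$. The weights do not involve $R_o$, so we may redefine $R_o=\lambda\exp(-\sum_cy(R_c))$, summing over remaining children. Then $R_o\ge\lambda e^{-\Delta y(\lambda)}$.

Rank the children of each node by decreasing ratio, and put all other extensions of the walk after them. Let $\omega(u)$ be the weight of the walk $u$ under this ranking, and put
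\[
\Sigma_\ell=\sum_{|u|=\ell}w(u)^r\omega(u)^{1-r}\Psi(R_u).
\]
Contraction gives $\Sigma_{\ell+1}\le d^{1-r}\Sigma_\ell$, and Boundedness gives $\Sigma_0=O(1)$. By \eqref{eq:hy}, $\sum_ch(R_c)^r\le b(R_u)\le2\Psi(R_u)$. Therefore, for $\ell\ge1$,
\begin{equation}\label{eq:lr}
\sum_{|u|=\ell}w(u)^r\omega(u)^{1-r}\le2\omega_\Delta^{1-r}\,\Sigma_{\ell-1}\le C^rd^{(1-r)\ell}.
\end{equation}

Let $\mathbf W_\ell(v,v')$ be the sum of $w(u)$ over the nodes of depth $\ell$ that end at $v'$. By H\"older's inequality and \eqref{eq:lr},
\[
\sum_{|u|=\ell}w(u)\le Cd^{-\ell/s}\Big(\sum_{|u|=\ell}\omega(u)\Big)^{1/s}\le C\big(d^{-\ell}\hat\pi(v,\ell)\big)^{1/s}.
\]
This is the first bound. Since $\omega(u)\le1$, H\"older's inequality also gives $(\mathbf W_\ell f)(v)\le Cd^{-\ell/s}\big((\mathbf S_\ell f^s)(v)\big)^{1/s}$ for every vector $f\ge0$, with powers taken entrywise. Hence
\[
\|\mathbf W_\ell f\|_{2s}\le Cd^{-\ell/s}\|\mathbf S_\ell f^s\|_2^{1/s}\le C\big(d^{-\ell}\|\mathbf S_\ell\|_2\big)^{1/s}\|f\|_{2s},
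\]
which is the second bound. \qed

\section{Proof of Theorem \ref{thm:pot}}\label{sec:pot}

\subsection{An inequality in one variable}
Define
\[
F(R)=d^{r-1}h(R)^r\,\frac{b(R)}{y(R)}.
\]

\begin{lemma}\label{lem:one}
Let $1/\theta<d<z_0$, $\lambda=\lc(d)$, $x=x(d)$ and $r=1/a(x)$. Then $r>1$, and $r>2$ if $\gamma=1$. The function $F$ is strictly increasing on $(0,x]$ and strictly decreasing on $[x,\lambda]$, and $F(x)=1$.
\end{lemma}

\begin{proof}
The bounds on $r$ follow from the properties of $a$ in Section \ref{sec:spectral}. We have $h(x)=1/d$ and $b(x)=d\,y(x)$, so $F(x)=1$. On $(0,\lambda)$,
\[
\frac{RF'}{F}=rp-\frac1b-\frac hy .
\]
This is negative for $R\ge R_*$. For $R<R_*$ it has the sign of
\[
r-\frac1{bp}-\frac1{2a}.
\]
This expression is strictly decreasing, because $b$, $p$ and $a$ are positive and strictly decreasing. At $R=x$ we have $bp=py/h=2a$, so it vanishes there.
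\end{proof}

\subsection{Proof of part (a)}
We first find $d'>d$ and $r>1$, with $r\ge2$ if $\gamma=1$, such that $F\le1$ on $(0,\lambda]$. In this subsection $F$ is defined with $d'$ in place of $d$. By \eqref{eq:hy},
\begin{equation}\label{eq:Fsmall}
F\le(d'h)^{r-1}b.
\end{equation}
If $d\theta\ge1$, continuity gives $d'\in(d,z_0)$ with $\lambda\le\lc(d')$. Lemma \ref{lem:one} then applies, since $F$ increases with $\lambda$. If $d\theta<1$, take $d'\in(d,1/\theta)$. Then $F(R)\le(d'\theta)^{r-2}d'Rb(R)$, which is at most $1$ on $(0,\lambda]$ for large $r$.

By \eqref{eq:hy} and \eqref{eq:Fsmall}, $Fb^{r-1}\to0$ as $R\to0$. Choose $B\ge\max\{1,\lambda\}$ such that $Fb^{r-1}\le1$ whenever $b\ge B$. With $M(R)=\max\{1,b(R)/B\}$, we then have $FM^{r-1}\le1$ on $(0,\lambda]$. Set
\[
\Psi=b\,M^{r-1},\qquad
A=\begin{cases}\max\{1,\ B/\log\gamma\}&\text{if }\gamma>1,\\ \max\{d',\ B/y(\lambda e^{-B})\}&\text{if }\gamma=1.\end{cases}
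\]
Boundedness is clear, so we turn to Contraction.

Let $g(t)=\max\{1,t/(A\log^2(8t))\}$ for $t\ge1$, and $g(t)=1$ for $0<t<1$. Then $g(i)=1/\omega_i$, the function $g$ is non-decreasing, $g(t)/t$ is non-increasing, and $g=1$ on $(0,A]$. In the setting of \eqref{eq:contr} we have $i\,y(R_i)\le b(R)$. Hence
\[
1/\omega_i\le g\big(b(R)/y(R_i)\big)\le M(R)\,g\big(B/y(R_i)\big).
\]
The left side of \eqref{eq:contr} is therefore at most
\[
M(R)^{r-1}\sum_iy(R_i)\widetilde F(R_i),\qquad\text{where }\widetilde F=F\cdot\big(M\,g(B/y)\big)^{r-1}.
\]
Since $\sum_iy(R_i)\le b(R)$, it suffices to show that $\widetilde F\le1$.

This holds wherever $g(B/y)=1$. If $\gamma>1$, that is everywhere, because $y\ge\log\gamma$. So let $\gamma=1$ and consider a point with $g(B/y)>1$. There $B/y>A$, which forces $b>B\ge1$. Also $y\le R$, so $b\le\log(\lambda/y)\le\log(8B/y)$. Using \eqref{eq:Fsmall}, $h\le y$ and $r\ge2$, we get
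\[
\widetilde F\le b\Big(\frac{d'\,b}{A\log^2(8B/y)}\Big)^{r-1}\le\Big(\frac{d'\,b^2}{A\log^2(8B/y)}\Big)^{r-1}\le1.
\]
This proves (a). \qed

\subsection{Proof of part (b)}
Take $x$ and $r$ from Lemma \ref{lem:one}. At $\lambda=\lc(d)$, let $\Psi=b$. The left side of \eqref{eq:contr} is then $\sum_iy(R_i)F(R_i)\le b(R)$, as required.

Now let $d$ be a non-integer and $m=\lfloor d\rfloor$. At $\lambda=\lc(d)$ we have $m\,y(x)<b(x)<(m+1)y(x)$. So there are $\epsilon\in(0,1)$ and an open interval $I\ni x$ such that, for all $\lambda$ near $\lc(d)$,
\begin{equation}\label{eq:gap}
m\,y(R')\le(1-\epsilon)b(R)\quad\text{and}\quad(m+1)y(R')>b(R)\qquad\text{for all }R,R'\in I.
\end{equation}
By Lemma \ref{lem:one}, there is $\eta\in(0,1/3)$ such that $F\le1-3\eta$ outside $I$ when $\lambda=\lc(d)$. By \eqref{eq:hy}, raising $\lambda$ increases $F$ by at most $d^{r-1}\log(\lambda/\lc(d))$. We may thus fix $\lambda>\lc(d)$ such that \eqref{eq:gap} holds, $F\le1+\epsilon\eta$ on $I$, and $F\le1-2\eta$ outside $I$.

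Let $\Psi=(1-\eta)b$ on $I$ and $\Psi=b$ elsewhere. With $Y=\sum_{i:R_i\in I}y(R_i)$, the left side of \eqref{eq:contr} is at most
\[
(1-2\eta)\,b(R)+(1+\epsilon)\eta\,Y.
\]
This is at most $b(R)$, which settles the case $R\notin I$. If $R\in I$, then by \eqref{eq:gap} at most $m$ of the $R_i$ lie in $I$, and $Y\le(1-\epsilon)b(R)$. The bound is then at most $(1-\eta)b(R)=\Psi(R)$. \qed

\section{Proof of the rapid mixing results}\label{sec:mix}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:norm}]
Suppose first that $d\ge z_0$. By $d$-uniqueness and \eqref{eq:shape}, $\lambda<\lc(z)$ for every integer $z\ge2$. The fixed point of the $z$-ary recursion therefore lies below $x(z)$ whenever $x(z)$ exists, and so it has $zh<1$. For $z=1$ this is automatic. Theorem \ref{thm:CLV}(b) applies.

Now let $d<z_0$. Apply Theorem \ref{thm:SI} to the $(r,d',\omega)$-potential from Theorem \ref{thm:pot}(a). The spectral radius is at most any induced norm, and $d'>d$. By Theorem \ref{thm:CLV}(a), it is enough to show that $\max_v\hat\pi(v,\ell)=O(d^\ell)$ or that $\|\mathbf S_\ell\|_2=O(d^\ell)$.

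The continuations of a self-avoiding walk form a subtree of the tree of all self-avoiding walks from its endpoint. A ranking of the subtree extends to the whole tree by putting the missing extensions last. Hence $\max_v\hat\pi(v,\ell)$ is submultiplicative in $\ell$, and $\hat d_{k,A}\le d$ gives $\hat\pi(v,\ell)\le\Delta^kd^\ell$. This proves Theorem \ref{thm:main}.

For Theorem \ref{thm:norm}, note that $\mathbf S_\ell\le\mathbf A_G^\ell$ entrywise. For $\ell\ge k$ we also have $\mathbf S_\ell\le\mathbf P\,\mathbf H_{G,k}^{\ell-k}\,\mathbf Q$, where the $0/1$ matrices $\mathbf P$ and $\mathbf Q$ match a walk of length $k$ with its first and last vertex, respectively. Both have $\ell_2$ norm at most $\Delta^{k/2}$. Finally, $\|\mathbf H_{G,k}^N\|_2\le d^N$ implies $\|\mathbf H_{G,k}^j\|_2\le\Delta^Nd^j$ for all $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ising}, mixing part]
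Proposition \ref{prop:saw} and $h\le\theta$ give, for any $\gamma$ and any fields,
\begin{equation}\label{eq:trivial}
\|\cI\|_\infty\le K_d(G)\qquad\text{if }d\theta\le1.
\end{equation}
Now use Lemma \ref{lem:walks} and Theorem \ref{thm:CLV}(a).
\end{proof}

\section{Proof of the hardness results in Theorems \ref{thm:hard} and \ref{thm:ising}}\label{sec:hard}

\subsection{Changing the field}
A \emph{gadget} is a finite rooted graph with field $\lambda$ on its non-root vertices. Identifying its root with a vertex $v$ multiplies the field of $v$ by some factor $e^{-t}$, and otherwise only multiplies $Z$ by a constant. Let $\mathcal Y$ be the closure of the set of these $t$, and call the fields $\lambda e^{-t}$ with $t\in\mathcal Y$ \emph{attainable}. Such gadgets are standard; see for instance \cite{GSVb}.

A self-avoiding walk can use gadgets only at its two ends. By Lemma \ref{lem:walks}, attaching to each vertex one gadget from a fixed finite list therefore keeps a family $d$-bounded.

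\begin{lemma}\label{lem:field}
If $\gamma=1$, every field in $(0,\lambda]$ is attainable. If $\gamma<1$, every positive field is attainable, unless $\beta=\gamma$ and $\lambda=1$.
\end{lemma}

\begin{proof}
The set $\mathcal Y$ contains $0$ and is closed under addition. It is also closed under $t\mapsto y(\lambda e^{-t})$, which corresponds to hanging a gadget from a new edge.

If $\gamma=1$, then $t=y(\lambda)>0$, and the positive numbers $y(\lambda e^{-jt})\in\mathcal Y$ tend to $0$ as $j\to\infty$. Hence $\mathcal Y\supseteq[0,\infty)$.

Let $\gamma<1$, outside the excluded case. If $y(\lambda)=0$, then $\lambda=(1-\gamma)/(1-\beta)$ and $\beta\ne\gamma$. The weights of a triangle with root spin $1$ and with root spin $0$ then differ by
\[
(\gamma+2\beta\lambda+\beta^3\lambda^2)-(\gamma^3+2\gamma\lambda+\beta\lambda^2)=-\lambda(\gamma-\beta)(1-\beta)(1-\gamma)\ne0.
\]
So in all cases $\mathcal Y$ contains some $t\neq0$. If $t<0$, then $y(\lambda e^{-jt})>0$ for large $j$, so we may assume $t>0$. Now $y(\lambda e^{-jt})$ decreases strictly to $\log\gamma<0$. A closed additive subsemigroup of $\mathbb R$ with elements of both signs is a group. This one has an accumulation point, so it equals $\mathbb R$.
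\end{proof}

\subsection{Subdivided regular graphs}

\begin{lemma}\label{lem:sub}
Let $D\ge2$ be an integer, $L$ an odd positive integer and $R>0$, with $h(R)^{-L}<D\le d^L$. Suppose that $Re^{Dy(R)}$ is attainable and, if $L>1$, so is $Re^{y(R)}$. Then the model is hard at $d$.
\end{lemma}

\begin{proof}
Given a graph $\Gamma$, replace each edge by a path of length $L$. Put the field $Re^{Dy(R)}$ on the old vertices and $Re^{y(R)}$ on the new ones. Summing out the new vertices gives a two spin model on $\Gamma$, which is antiferromagnetic because $L$ is odd. Its $D$-ary recursion is a composition of $L-1$ unary recursions and one $D$-ary recursion, all of which fix $R$. Its derivative at $R$ is thus $-Dh(R)^L<-1$.

This strict inequality at the fixed point survives when the two fields are approximated closely enough by gadgets. Theorem \ref{thm:SS} then applies to the resulting model on $(D+1)$-regular graphs $\Gamma$, with some constant $c$.

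It remains to make the growth of walks strictly slower than $d$. Let $T$ be a large constant. In each component of $\Gamma$ with more than $T$ vertices, delete a maximal set of vertices at pairwise distance greater than $2T$. The balls of radius $T$ around them are disjoint, so at most $n/T$ vertices are deleted. Hence $\log Z$ changes by less than $cn/2$.

Start from any directed edge in such a component. Walk $2T+1$ further steps without backtracking, follow a shortest path to the deleted set, and erase any backtracking. This shows that at least one of the $D^{4T+1}$ non-backtracking continuations of length $4T+1$ meets the deleted set. So self-avoiding walks in the remaining graph grow at rate at most $(D^{4T+1}-1)^{1/(4T+1)}<D$. After subdivision the rate is below $d$, and Lemma \ref{lem:walks} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
Take $L=1$, $D=z$, and $R$ slightly larger than $x(z)$. The fields $Re^{zy(R)}$ fill an interval with left endpoint $\lc(z)$. The field $\lambda$ itself is attainable, and for $\gamma=1$ so are all smaller fields.
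\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ising}, hardness part]
Choose $R$ with $dh(R)>1$. For large odd $L$, the interval $(h(R)^{-L},d^L]$ contains an integer $D\ge2$. Apply Lemmas \ref{lem:field} and \ref{lem:sub}. If $\beta=\gamma$ and $\lambda=1$, take $R=1$; then $h(R)=\theta$ and both required fields equal $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

Here $\gamma=1$. Let $\ls(d)$ be the supremum of those $\lambda$ with the following property: for every $K$, the covariance matrix of the spins has bounded $\ell_2$ norm, over all graphs with $K_d\le K$ and all fields in $(0,\lambda]$.

\subsection{Parts (a) and (c)}
A pinned vertex multiplies the fields of its neighbours by $1$ or $\beta$. A pinned distribution is therefore a Gibbs distribution on an induced subgraph, with fields in $(0,\lambda]$. For a uniform field and bounded degree, the variances of the undetermined spins are bounded below. So for $\lambda<\ls(d)$, the norm $\|\cI\|_2$ is bounded on every $d$-bounded family, and (a) follows from Theorem \ref{thm:CLV}(a).

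For (c), note that $\|\Cov\|_2\le\|\Cov\|_\infty\le\|\cI\|_\infty$. If $d\theta\le1$, then \eqref{eq:trivial} gives $\ls(d)=\infty$. Otherwise, combine Theorem \ref{thm:pot}(b), Theorem \ref{thm:SI} and Lemma \ref{lem:walks}(ii).

\subsection{Networks}
We turn to (b). Fix $\lambda_0\in(\ls(d),\lambda)$, and put $u_0=\log\lambda_0$ and $\epsilon=\frac16\log(\lambda/\lambda_0)$. There is $K$ such that $\|\Cov\|_2$ is unbounded over graphs with $K_d\le K$ and fields at most $\lambda_0$. Fix $L\ge2$ with $8K\le d^L$.

Consider a path with $j\in\{L,L+1\}$ edges and field $\zeta$ on its inner vertices. Summing these out leaves a weight proportional to $\exp(\alpha_0(\sigma+\sigma')+J\sigma\sigma')$ on the spins $\sigma,\sigma'$ at its ends. The corresponding $2\times2$ matrix has determinant $(\beta-1)^j\zeta^{j-1}$, and it tends to the all-ones matrix as $\zeta\to0$. So $J$ has sign $(-1)^j$, and $\alpha_0,J\to0$ continuously. Hence there is $J_0>0$ such that every $J$ with $0<|J|\le J_0$ arises from such a path, with $\zeta\le\lambda$ and $|\alpha_0|\le\epsilon$.

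A \emph{network} consists of disjoint copies of a graph $H$ with $K_d(H)\le K$, with log-fields at most $u_0+2\epsilon$, together with \emph{couplings} $\exp(J\sigma_u\sigma_v)$. We require $0<|J|\le J_0$, and at most four couplings at each vertex.

Replace each coupling by its path, and cancel $\alpha_0$ by adjusting the fields at the ends. This gives a graph with fields at most $\lambda$ and the same partition function, up to a known factor. Apart from its two ends, a self-avoiding walk in this graph alternates between walks inside copies of $H$ and complete paths. With $c_d=\sum_{j\ge0}d^{-j}$, the graph therefore has
\[
K_d\le2c_d+8c_d^2K\sum_{j\ge0}(4Kd^{-L})^j\le2c_d+16c_d^2K.
\]
So the graphs obtained from networks form a $d$-bounded family.

\subsection{A network with macroscopic fluctuations}
In a network with $n$ copies of $H$, let $X_i\in\{0,1\}^{V(H)}$ be the configuration of the $i$-th copy, and let $\bar X=\frac1n\sum_iX_i$.

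\begin{proposition}\label{prop:macro}
There are a graph $H$, a vertex $v\in V(H)$ and, for infinitely many $n$, networks $\mathcal N_n$ with $n$ copies of $H$, such that $\bar X_v$ converges in law to a non-constant random variable. These networks have one coupling at each vertex and log-fields at most $u_0+\epsilon$.
\end{proposition}

\begin{proof}
\emph{Step 1: the choice of $H$.} For a graph $H$, let $\nu_t$ be its Gibbs distribution with log-fields $t\in\mathbb R^{V(H)}$, and let $\Phi(t)$ be the logarithm of its partition function. Then $\nabla\Phi(t)$ is the mean of $\nu_t$, and $\nabla^2\Phi(t)$ is its covariance matrix, which is positive definite. Put
\[
\chi(u)=\sup\{\|\nabla^2\Phi(t)\|_2:\ t_v\le u\text{ for all }v\}\le|V(H)|.
\]
Choose $H$ with $K_d(H)\le K$ and $\chi(u_0)$ sufficiently large. Starting from $u_0$, replace $u$ by $u+8/\chi(u)$ for as long as this more than doubles $\chi(u)$. The process stops at some $u\le u_0+16/\chi(u_0)\le u_0+\epsilon$.

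Write $\chi=\chi(u)$ and $J=4/\chi$. We may assume that $J\le J_0$ and that $J$ is below any given absolute constant. By the stopping rule,
\begin{equation}\label{eq:cov}
\|\nabla^2\Phi(t)\|_2\le2\chi\qquad\text{whenever }\max_vt_v\le u+2J.
\end{equation}
Fix $t^*$ with $\max_vt^*_v\le u$ and $\|\nabla^2\Phi(t^*)\|_2>\chi/2$, and let $\mathcal B=t^*+[-J,0]^{V(H)}$.

Let $n$ be even. For each $v\in V(H)$ independently, take a uniformly random perfect matching of the $n$ copies of $v$, and put a coupling of strength $J$ on every matched pair. Give all copies the same log-fields $t\in\mathcal B$. Let $Z_n(t)$ be the partition function, and let $Z_n(t,m)$ be the contribution of the configurations with $\bar X=m$. Below, $\E$ is the expectation over the matchings, and $H$ stays fixed as $n\to\infty$.

\smallskip
\emph{Step 2: centring the couplings.} Put $\alpha=e^J-1$. For $m\in[0,1]$, define $q\in[0,1]$ and $\varphi(m)$ by
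\[
m=\frac{q(1+\alpha q)}{1+\alpha q^2},\qquad\varphi(m)=m\log(1+\alpha q)-\tfrac12\log(1+\alpha q^2).
\]
Here $m\ge q$ and $dm/dq=1+O(J)$ uniformly. The partial derivative in $q$ of the expression for $\varphi$ vanishes. Hence, for small $J$,
\begin{equation}\label{eq:phi}
\varphi'(m)=\log(1+\alpha q)\in[0,J],\qquad\varphi''(m)\ge J/2.
\end{equation}
Tilt two independent Bernoulli$(q)$ spins by $e^{J\sigma\sigma'}$. The resulting law $\rho_m$ has Bernoulli$(m)$ marginals. For $0<m<1$, its density with respect to their product is
\begin{equation}\label{eq:psi}
\psi_m(\sigma,\sigma')=e^{J\sigma\sigma'}\frac{1+\alpha q^2}{(1+\alpha q)^{\sigma+\sigma'}}=1+\kappa(\sigma-m)(\sigma'-m),\qquad\kappa=\frac{\alpha q^2}{m^2}\le2J.
\end{equation}
We extend this formula to $m\in\{0,1\}$ by continuity. If $n$ spins have average $m$, then the product of $e^{J\sigma\sigma'}$ over any perfect matching equals $e^{n\varphi(m)}\prod\psi_m$.

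We need one fact about matchings. Let $n$ points carry labels from a set of size at most four, with empirical law $\varpi$. A uniformly random ordering of the labels is an i.i.d.\ sample from $\varpi$, conditioned on its empirical law being $\varpi$. That event has probability at least $(n+1)^{-4}$. Pairing consecutive points, we find that for every symmetric $W\ge0$,
\begin{equation}\label{eq:match}
\E\prod_{\text{pairs}}W\le(n+1)^4\Big(\sum_{i,j}\varpi(i)\varpi(j)W(i,j)\Big)^{n/2}.
\end{equation}

\smallskip
\emph{Step 3: the first moment.} On the convex hull of the feasible configurations of $H$, let
\[
S(m)=\inf_{t'}\big(\Phi(t')-\langle t',m\rangle\big),\qquad\cF_t(m)=S(m)+\langle t,m\rangle+\sum_v\varphi(m_v).
\]
We use standard Legendre duality. The function $S$ is concave and continuous, $S(m)+\langle t',m\rangle$ has the unique maximiser $\nabla\Phi(t')$, and at this interior point $\nabla^2S=-(\nabla^2\Phi(t'))^{-1}$.

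Without couplings, the configurations with $\bar X=m$ have total weight at most $e^{n(S(m)+\langle t,m\rangle)}$. By \eqref{eq:match} with $W=\psi_{m_v}$, we get $\E Z_n(t,m)\le n^{O(1)}e^{n\cF_t(m)}$. There are only $n^{O(1)}$ values of $m$, and $Z_n(t,m)e^{-n\cF_t(m)}$ does not depend on $t$. So with high probability,
\begin{equation}\label{eq:upper}
Z_n(t,m)\le n^{O(1)}e^{n\cF_t(m)}\qquad\text{for all }t\text{ and }m.
\end{equation}
Since $S$ is concave and $\varphi$ is smooth, a maximiser $m$ of $\cF_t$ also maximises $S+\langle t+\varphi'(m),\cdot\rangle$, where $\varphi'$ acts on each coordinate. Hence it satisfies
\begin{equation}\label{eq:fixed}
m=\nabla\Phi\big(t+\varphi'(m)\big).
\end{equation}

\smallskip
\emph{Step 4: the second moment.} We claim that, with high probability,
\begin{equation}\label{eq:lower}
\log Z_n(t)\ge n\max\cF_t-o(n)\qquad\text{uniformly for }t\in\mathcal B.
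\end{equation}
Both $\frac1n\log Z_n(t)$ and $\max\cF_t$ are uniformly Lipschitz in $t$, so it suffices to treat one $t$.

Let $m^\circ$ maximise $\cF_t$, and let $t^\circ=t+\varphi'(m^\circ)$. Choose empirical laws of $n$ feasible configurations that converge to $\nu_{t^\circ}$. Their means $m=m^{(n)}$ converge to $m^\circ$, by \eqref{eq:fixed}. For large $n$ we can write $m=\nabla\Phi(t')$, where $t'\to t^\circ$. With $\nu=\nu_{t'}$, we have $Z_n(t,m)=e^{n\cF_t(m)}Y$, where
\[
Y=\sum_{X:\,\bar X=m}\nu^{\otimes n}(X)\prod_v\ \prod_{ij\text{ matched at }v}\psi_{m_v}(X_{iv},X_{jv}).
\]

By the method of types, $\nu^{\otimes n}(\bar X=m)\ge e^{-o(n)}$. By the description of a random ordering in Step 2, the expectation of the product for $v$ is at least the probability that $n/2$ independent pairs with law $\rho_{m_v}$ contain exactly $nm_v$ ones. This is also at least $e^{-o(n)}$, by the method of types. So $\E Y\ge e^{-o(n)}$.

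For $X,X'$ with $\bar X=\bar X'=m$, let $c_v=\frac1n\sum_i(X_{iv}-m_v)(X'_{iv}-m_v)$. Apply \eqref{eq:match} to the labels $(X_{iv},X'_{iv})$ and $W=\psi_{m_v}\otimes\psi_{m_v}$. By \eqref{eq:psi}, the sum in brackets is $1+\kappa^2c_v^2$. Therefore
\begin{equation}\label{eq:second}
\E Y^2\le n^{O(1)}\sum_{\mathbf c}e^{2nJ^2\|\mathbf c\|_2^2}\Pr[c=\mathbf c].
\end{equation}
Here $X$ and $X'$ are independent with law $\nu^{\otimes n}$, and $\mathbf c$ takes $n^{O(1)}$ values in $[-1,1]^{V(H)}$.

Fix $\mathbf c$ and condition on $X_i'$. Put $f_v=4J^2\mathbf c_v(X'_{iv}-m_v)$. The coordinates of $t'$ are at most $u+J+o(1)$, and $|f_v|\le4J^2$, so \eqref{eq:cov} holds along the segment from $t'$ to $t'+f$. The logarithm of the mean of $e^{\langle f,X_i-m\rangle}$ is thus
\[
\Phi(t'+f)-\Phi(t')-\langle f,m\rangle\le\chi\|f\|_2^2\le16\chi J^4\|\mathbf c\|_2^2=64J^3\|\mathbf c\|_2^2.
\]
Markov's inequality for $e^{4nJ^2\langle\mathbf c,c\rangle}$ now gives
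\[
\Pr[c=\mathbf c]\le\exp\big(-n(4J^2-64J^3)\|\mathbf c\|_2^2\big).
\]
For $J\le1/32$, every term of the sum in \eqref{eq:second} is at most $1$. Hence $\E Y^2\le n^{O(1)}$.

By the Paley--Zygmund inequality, $\log Z_n(t)\ge n\max\cF_t-o(n)$ with probability at least $e^{-o(n)}$. Switching two pairs of one matching changes $\log Z_n(t)$ by at most $2J$. By Azuma's inequality, $\log Z_n(t)$ deviates from its mean by $\delta n$ with probability $e^{-\Omega(\delta^2n)}$. These two facts prove \eqref{eq:lower}.

\smallskip
\emph{Step 5: no concentration.} Fix matchings satisfying \eqref{eq:upper} and \eqref{eq:lower}. Let $m_n(t)$ be the mean of $\bar X$ in the network with log-fields $t$. By \eqref{eq:phi}, the continuous map $t\mapsto t^*-\varphi'(m_n(t))$ sends $\mathcal B$ to itself. By Brouwer's theorem it has a fixed point $t_n$. Let $\mathcal N_n$ be the network with log-fields $t_n$.

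Pass to a subsequence along which $t_n\to t$ and $\bar X$ converges in law. By \eqref{eq:upper} and \eqref{eq:lower}, the limit is supported on maximisers of $\cF_t$. Suppose that it is a single point $m$. Then $m_n(t_n)\to m$, so $t+\varphi'(m)=t^*$, and \eqref{eq:fixed} gives $m=\nabla\Phi(t^*)$. At this interior point,
\[
\nabla^2\cF_t(m)\succeq-(\nabla^2\Phi(t^*))^{-1}+\tfrac J2\,\mathrm{Id}.
\]
The right side has a positive eigenvalue, since $\|\nabla^2\Phi(t^*)\|_2>\chi/2=2/J$. So $m$ is not a maximiser, a contradiction. Hence some coordinate $\bar X_v$ has a non-constant limit.
\end{proof}

\subsection{The reduction}
Let $[\bar m-w,\bar m+w]$, with $w>0$, be the convex hull of the support of the limit in Proposition \ref{prop:macro}. MAX-CUT is APX-hard on cubic graphs \cite{AK}. So for some $\delta\in(0,1)$, it is NP-hard to approximate the maximum cut of a cubic graph with $M$ edges within additive error $\delta M$. Put $\xi=\delta w^2/5$.

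For a configuration $X$ of $\mathcal N_n$, let $x(X)$ be the point of $[-w,w]$ nearest to $\bar X_v-\bar m$. There is $p_0>0$ such that, for large $n$, each of the events $x\ge w-\xi$ and $x\le-w+\xi$ has probability at least $p_0$. Fix $Q$ with $p_0\ge2e^{-Q\xi}$.

For a permutation $\tau$ of $\{1,\dots,n\}$, let
\[
U(X,X')=\frac1n\sum_i(X_{iv}-\bar m)(X'_{\tau(i)v}-\bar m).
\]
Call $(X,X')$ \emph{bad} if $|U(X,X')-x(X)x(X')|>\xi$. For uniformly random $\tau$, the quantity $U$ has mean $(\bar X_v-\bar m)(\bar X'_v-\bar m)$ and variance $O(1/n)$. Also $x(X)-(\bar X_v-\bar m)\to0$ in probability. So we can choose $\tau$ such that two independent samples from $\mathcal N_n$ are bad with probability $p_n\to0$. Now fix $n$ so large that
\[
2p_n^{\xi/5}\le e^{-4Q},\qquad Q/n\le\min\{J_0,\epsilon/3\}.
\]

Let $\Gamma$ be a cubic graph with $M$ edges, oriented arbitrarily. Take a copy of $\mathcal N_n$, with configuration $X^a$, for each vertex $a$ of $\Gamma$. For each edge $ab$, multiply the weight by $e^{-QU(X^a,X^b)}$. This adds at most three couplings of strength $-Q/n$ at a vertex, and raises its log-field by at most $\epsilon$. The result is therefore a network. Up to a known factor, its partition function is $\Xi$, the mean of $\exp(-Q\sum_{ab}U(X^a,X^b))$ over independent samples $X^a$ from $\mathcal N_n$. Put
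\[
\mathrm{opt}=\max_{x\in[-w,w]^{V(\Gamma)}}\Big(-\sum_{ab}x_ax_b\Big)=w^2\big(2\,\mathrm{maxcut}(\Gamma)-M\big)\ge0.
\]

Any $j$ edges of $\Gamma$ contain a matching of size at least $j/5$, and disjoint edges are bad independently. So the probability that more than $\xi M$ edges are bad is at most $2^Mp_n^{\xi M/5}\le e^{-4QM}$. Outside this event, $\sum_{ab}U$ is within $3\xi M$ of $\sum_{ab}x(X^a)x(X^b)$. Since $|U|\le1$, this gives
\[
\Xi\le e^{Q(\mathrm{opt}+3\xi M)}+e^{-3QM}\le e^{Q(\mathrm{opt}+4\xi M)}.
\]
Conversely, fix a maximum cut. With probability at least $p_0^{|V(\Gamma)|}\ge2e^{-Q\xi M}$, every $x(X^a)$ is within $\xi$ of the value $\pm w$ that the cut prescribes. With probability at least $e^{-Q\xi M}$, this happens and at most $\xi M$ edges are bad. In that case $-\sum_{ab}U\ge\mathrm{opt}-5\xi M$. Altogether,
\[
\big|Q^{-1}\log\Xi-\mathrm{opt}\big|\le6\xi M.
\]

The graph of this network has $O(M)$ vertices, and its fields come from a fixed finite subset of $(0,\lambda]$. By Lemma \ref{lem:field}, fixed gadgets approximate these fields well enough to change $\log Z$ by at most $Q\xi M$, apart from a known term. The resulting graphs have uniform field $\lambda$ and form a $d$-bounded family. All the known factors are products of fixed constants.

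For small $c>0$, an approximation of $Z$ on such a graph $G$ within a factor $e^{c|V(G)|}$ therefore determines $\mathrm{opt}$ within $10\xi M$. It thus determines $\mathrm{maxcut}(\Gamma)$ within $\delta M$. This proves (b), and with it Theorem \ref{thm:exact}. \qed

\end{document}
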